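\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Strong embedding by random swaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Koml\'os--Major--Tusn\'ady
theorem for the simple random walk, with one coupling for all times and with
explicit constants. Swapping the steps at random turns every midpoint
displacement of the walk into a sum of fresh fair signs. The only law that
must be compared with a Gaussian is then the symmetric binomial, and one
integration by parts makes the comparison.
\end{abstract}
\maketitle

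\section{Introduction}\label{intro}

Consider the partial sums $S_k=\ve_1+\cdots+\ve_k$ of i.i.d.\ random variables
with mean $0$ and variance $1$. The strong embedding problem asks how small
\[
\max_{k\le n}|S_k-B_k|
\]
can be made by a suitable choice of a standard Brownian motion $(B_t)_{t\ge0}$.
Under a fourth moment condition, the stopping time method of Skorohod and
Strassen \cite{strassen} gives $n^{1/4}$, up to logarithmic factors. Koml\'os,
Major and Tusn\'ady \cite{kmt1,kmt2} reached the optimal order $\log n$ for
steps with a finite exponential moment. Their proof is difficult, and it has
been reworked several times in the basic case of the simple random walk, whose
steps are independent \emph{fair signs}, equal to $\pm1$ with probability
$1/2$ each. That case is the subject of this paper.

The existing proofs for the simple random walk condition on the endpoint,
couple the midpoint with a Gaussian variable, and repeat in each half. The
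conditional law of the midpoint is hypergeometric, and the quality of the
coupling depends on the endpoint. Thus one needs a hypergeometric estimate in
addition to the binomial one, and then an argument that carries the dependence
on the endpoint through all scales.

Lawler and Trujillo Ferreras \cite{ltf}, following \cite{kmt1}, obtain the
one-dimensional estimates from precise asymptotics. Chatterjee
\cite{chatterjee} obtains them from a general coupling theorem based on Stein's
method, which he proves with the Schauder--Tychonoff fixed point theorem. He
then runs an induction over bridges of all lengths and endpoints, and finally
joins the couplings on intervals of doubly exponential length. Bhattacharjee
and Goldstein \cite{bg} extend this approach to further step distributions.
Krishnapur \cite{krishnapur} simplifies the binomial and hypergeometric lemmas
by coupling finite Markov chains, and keeps Chatterjee's induction.

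The proof below has no hypergeometric estimate, no induction over bridges and
no joining of couplings. It also does without Stirling's formula, fixed points
and Markov chains. It starts from the following inequality, in which $\Phi$ is
the standard normal distribution function.

\begin{thm}\label{quantile}
Let $W$ have mean zero, distribution function $F$, and a density $\rho$ that
is positive on an open interval and zero elsewhere. On that interval put
\[
\tau(x):=\frac1{\rho(x)}\int_x^\infty y\rho(y)\,dy\ \ge 0.
\]
For $\sigma>0$, let $Z:=\sigma\Phi^{-1}(F(W))$, so that
$Z\sim N(0,\sigma^2)$. Then for all $\theta\ge0$,
\[
\ee\exp(\theta|W-Z|)\le
2\,\ee\exp\bigl(2\theta^2(\sqrt{\tau(W)}-\sigma)^2\bigr).
\]
\end{thm}

The function $\tau$ is the Stein kernel of $W$ \cite{stein}. The inequality
itself is Chatterjee's, for the coupling produced by his fixed point argument.
Our observation is that for the quantile coupling it follows directly from the
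arithmetic-geometric mean inequality. Other transport bounds in terms of Stein
kernels have been proved by Gaussian interpolation; see Ledoux, Nourdin and
Peccati \cite{lnp}, and Laha and Austern \cite{la}.
\medskip

\noindent{\bf The simple random walk.}
The main result is Theorem 1.5 of \cite{chatterjee}, with numerical constants.

\begin{thm}\label{main}
A simple random walk $(S_k)_{k\ge0}$ and a standard Brownian motion
$(B_t)_{t\ge0}$ can be defined on one probability space so that, for every
$n\ge1$ and every $x\ge0$,
\[
\pp\Bigl(\max_{k\le n}|S_k-B_k|\ge 21\log n+x\Bigr)\le 64\,e^{-x/7}.
\]
\end{thm}

The same construction gives the version for bridges, Theorem 1.4 of
\cite{chatterjee}. Here it is a by-product and not a step towards
Theorem~\ref{main}.

\begin{thm}\label{bridge}
Let $n\ge2$, and let $S_0,\ldots,S_n$ be the partial sums of $n$ exchangeable
random variables with values in $\{-1,1\}$. They can be coupled with a
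standard Brownian bridge $(\widetilde B_t)_{0\le t\le1}$ so that, for
$0<\lambda\le1/12$,
\[
\ee\exp\Bigl(\lambda\max_{k\le n}
\Bigl|S_k-\frac knS_n-\sqrt n\,\widetilde B_{k/n}\Bigr|\Bigr)
\le n^{11}\,\ee\exp\Bigl(\frac{36\lambda^2S_n^2}{n}\Bigr).
\]
\end{thm}

\noindent{\bf The idea of the proof.}
Take a block of $2m$ steps, pair the $i$th step of its first half with the
$i$th step of its second half, and swap each pair with probability $1/2$.
Given the result, the original midpoint displacement is a sum of $N$
independent fair signs, where $N$ is the number of pairs with unequal entries.
We couple this sum with $\sqrt N\xi$, where $\xi\sim N(0,1)$. Brownian motion
calls for $\sqrt{m/2}\,\xi$ instead, but $N$ is binomial with mean $m/2$, so
the two differ by a quantity of order one. If the swaps are made scale by
scale, then all the variables $\xi$ are independent, and so are the counts $N$
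of the blocks that contain a given time. Each scale therefore contributes an
error of order one, and about $\log_2 n$ scales matter.

Several ingredients are borrowed. Matching midpoint displacements by quantile
transforms is the dyadic scheme of \cite{kmt1}. Swapping paired observations
is the classical symmetrization device \cite{vc}, and our pattern of swaps is
the butterfly network that underlies the Thorp shuffle \cite{thorp}. Random
halving also occurs in the dyadic construction of Fang, Su, Wang and Wang
\cite{fswx}, who prove $L^4$ bounds of order $n^{1/4}\log n$ for random
vectors. The passage through even moments in Section~\ref{sec:quantile} and
the computations of Section~\ref{sec:binomial} follow \cite{chatterjee}. What
we believe to be new is the use of swaps to reduce the whole theorem to the
symmetric binomial, along with the direct proof of Theorem~\ref{quantile}.

Section~\ref{sec:quantile} proves Theorem~\ref{quantile}, and
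Section~\ref{sec:binomial} applies it to the binomial. The swaps are
introduced in Section~\ref{sec:swaps}, and Section~\ref{sec:main} finishes the
proof of Theorem~\ref{main}. Section~\ref{sec:more}, which is not needed for
that proof, contains Theorem~\ref{bridge} and the general form of Chatterjee's
coupling theorem.

\section{Proof of Theorem \ref{quantile}}\label{sec:quantile}

Let $\phi$ be the $N(0,\sigma^2)$ density. We have $W=w(Z)$ with
$w(z):=F^{-1}(\Phi(z/\sigma))$. The function $w$ is locally absolutely
continuous, and $w'=\phi/\rho(w)>0$ a.e. Define functions of $z$ by
\[
D(z):=w(z)-z,\qquad v:=(\sqrt{\tau(w)}-\sigma)^2,\qquad
H(z):=\int_z^\infty D(y)\phi(y)\,dy.
\]
Since $W$ and $Z$ have mean zero, $H$ vanishes at $\pm\infty$. By the
definition of $\tau$,
\[
H=\tau(w)\rho(w)-\sigma^2\phi=\Bigl(\frac{\tau(w)}{w'}-\sigma^2\Bigr)\phi .
\]
Multiply by $D'=w'-1$ and use the arithmetic-geometric mean inequality:
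\[
HD'=\Bigl(\tau(w)+\sigma^2-\frac{\tau(w)}{w'}-\sigma^2w'\Bigr)\phi
\le v\phi\quad\text{a.e.}
\]
Hence, for bounded nondecreasing Lipschitz $g$, integration by parts gives
\[
\int_\rr Dg(D)\phi=\lim_{L\to\infty}\int_{-L}^L g'(D)\,HD'
\le\int_\rr g'(D)\,v\phi .
\]
From now on evaluate $D$ and $v$ at $Z$. Fix an integer $j\ge1$, write
$x_M:=\max(-M,\min(x,M))$, and take $g(x)=x_M^{2j-1}$. By the last display and
H\"older's inequality,
\[
\ee D_M^{2j}\le(2j-1)\,\ee(D_M^{2j-2}v)
\le(2j-1)(\ee D_M^{2j})^{1-1/j}(\ee v^j)^{1/j}.
\]
Rearranging and letting $M\to\infty$, we get $\ee D^{2j}\le(2j)^j\,\ee v^j$.
As $(2j)!\ge j!\,j^j$,
\[
\ee e^{\theta|D|}\le2\,\ee\cosh(\theta D)
\le2\sum_{j\ge0}\frac{(2\theta^2)^j\,\ee v^j}{j!}=2\,\ee e^{2\theta^2v}.
\]
This is the assertion of the theorem. \qed

\section{The binomial case}\label{sec:binomial}

Let $R$ be a sum of $N\ge0$ independent fair signs, and let $U$ be uniform on
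$[-1,1]$ and independent of $R$. Write $F_N$ for the distribution function of
$R+U$, and put $Q_N:=\Phi^{-1}\circ F_N$.

\begin{lmm}\label{binomial}
The variable $\xi:=Q_N(R+U)$ is standard normal, and
\begin{equation}\label{tus}
\ee\exp\bigl(|R-\sqrt N\xi|/4\bigr)\le4.
\end{equation}
If $N\ge1$, then also
\begin{equation}\label{square}
\ee\exp\bigl(R^2/(4N)\bigr)\le\sqrt2.
\end{equation}
\end{lmm}

\begin{proof}
The first claim holds because $F_N$ is continuous. The case $N=0$ of
\eqref{tus} is trivial, so let $N\ge1$. With an independent $G\sim N(0,1)$,
the bound $\cosh x\le e^{x^2/2}$ gives \eqref{square}:
\[
\ee e^{R^2/(4N)}=\ee e^{GR/\sqrt{2N}}\le\ee e^{G^2/4}=\sqrt2.
\]
Let $p(s):=\pp(R=s)$. For $s\in\{-N,-N+2,\ldots,N\}$ and $|u|<1$, the variable
$W:=R+U$ has density $\rho(s+u)=p(s)/2$, and its Stein kernel is
\[
\tau(s+u)=N-su+\tfrac12(1-u^2).
\]
Indeed, the product of the right side with $\rho$ has derivative $-x\rho(x)$
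at $x=s+u$. It vanishes at $x=N+1$, and it is continuous across the points
$s+1$ because $(N-s)p(s)=(N+s+2)p(s+2)$. Consequently
\[
(\sqrt{\tau(W)}-\sqrt N)^2\le\frac{(\tau(W)-N)^2}{N}
\le\frac{(|R|+1/2)^2}{N}\le\frac{2R^2}{N}+\frac12.
\]
Apply Theorem~\ref{quantile} with $\sigma=\sqrt N$ and $\theta=1/4$. By
\eqref{square} and $|U|\le1$, the left side of \eqref{tus} is at most
$e^{1/4}\cdot2e^{1/16}\sqrt2<4$.
\end{proof}

\section{The swapping step}\label{sec:swaps}

A \emph{block of level} $r\ge0$ is a set $I=\{a+1,\ldots,a+2^r\}$, where
$a\ge0$ is a multiple of $2^r$. For $r\ge1$, let $m:=|I|/2$ and let $I^-$ be
the first half of $I$. To each block $I$ of level $r\ge1$ attach fair signs
$\delta_{r,i}$, $i\in I^-$, which we call \emph{coins}, and a variable $U_I$
that is uniform on $[-1,1]$. All of these are independent of each other and of
the steps $\ve_1,\ve_2,\ldots$ of a simple random walk $S$.

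Start with $\ve^0:=(\ve_i)_{i\ge1}$. In \emph{round} $r$, obtain the sequence
$\ve^r$ from $\ve^{r-1}$ as follows: in every block $I$ of level $r$, and for
every $i\in I^-$, exchange the entries in positions $i$ and $i+m$ if
$\delta_{r,i}=-1$. For such a block define
\begin{align*}
R_I&:=\sum_{i\in I^-}\frac{\ve^{r-1}_i-\ve^{r-1}_{i+m}}2,\\
N_I&:=\#\{i\in I^-:\ve^{r-1}_i\ne\ve^{r-1}_{i+m}\},\\
\xi_I&:=Q_{N_I}(R_I+U_I).
\end{align*}
The earlier rounds move entries only within the two halves of $I$. Therefore
$R_I$ is the midpoint displacement of the original walk:
\begin{equation}\label{mid}
R_I=S_{a+m}-\tfrac12(S_a+S_{a+2m}).
\end{equation}

Let $\mf_r$ be generated by $\ve^r$ and by the coins and uniform variables of
all levels greater than $r$. Then $\mf_0\supset\mf_1\supset\cdots$, and
$R_I,N_I,\xi_I$ are $\mf_{r-1}$-measurable when $I$ has level $r$.

\begin{lmm}\label{fresh}
If $I$ has level $r\ge1$, then $N_I$ is $\mf_r$-measurable. Given $\mf_r$, the
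variables $R_I$ and $U_I$ of level $r$ are all independent, $R_I$ is
distributed as a sum of $N_I$ independent fair signs, and $U_I$ is uniform.
The variables $\xi_I$, over all blocks of all levels $r\ge1$, are i.i.d.\
standard normal.
\end{lmm}

\begin{proof}
Given all the coins and uniform variables, $\ve^r$ is a fixed rearrangement of
$\ve^0$, and so it is a sequence of independent fair signs. Hence $\ve^r$ is
independent of all the coins and uniform variables. In particular, those of
level $r$ are independent of $\mf_r$. A swap does not affect whether the two
entries of a pair differ, so $N_I$ can be read from $\ve^r$. Undoing round $r$
gives
\[
R_I=\sum_{i\in I^-}\delta_{r,i}\,\frac{\ve^r_i-\ve^r_{i+m}}2 ,
\]
where $N_I$ of the fractions equal $\pm1$ and the others vanish. This proves
the second assertion. By Lemma~\ref{binomial}, the $\xi_I$ of level $r$ are
therefore i.i.d.\ standard normal given $\mf_r$. Those of higher levels are
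$\mf_r$-measurable, and the last assertion follows.
\end{proof}

The error made in a block will be bounded in terms of
\[
X_I:=\tfrac14|R_I-\sqrt{N_I}\,\xi_I|,\qquad
Y_I:=\tfrac14\xi_I^2,\qquad
V_I:=\tfrac12\bigl(\sqrt{N_I}-\sqrt{m/2}\bigr)^2 .
\]

\begin{lmm}\label{chain}
Fix $k\ge1$, and let $I_r$ be the block of level $r$ that contains $k$. For
any constants $c_1,c_2,\ldots\in[0,1]$,
\[
\ee\exp\Bigl(\sum_{r\ge1}c_rX_{I_r}\Bigr)\le4^{\sum_rc_r},
\]
and the same is true with $Y$ or $V$ in place of $X$. If $c_r=0$ for $r>d$,
the bounds for $X$ and $Y$ also hold conditionally on $\mf_d$.
\end{lmm}

\begin{proof}
By monotone convergence we may assume that $c_r=0$ for $r>d$.
Lemmas~\ref{binomial} and~\ref{fresh} give $\ee(e^{X_{I_r}}\mid\mf_r)\le4$, so
$\ee(e^{c_rX_{I_r}}\mid\mf_r)\le4^{c_r}$ by Jensen's inequality. The terms of
higher level are $\mf_r$-measurable. Conditioning on $\mf_1,\ldots,\mf_d$ in
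turn proves the claim for $X$. The same argument applies to $Y$, since
$\ee(e^{Y_{I_r}}\mid\mf_r)=\sqrt2$.

For $V$, let $J:=I_r\setminus I_{r-1}$. The entries of $\ve^{r-1}$ in $J$ are
independent fair signs, determined by the steps and coins inside $J$. The
entries of $\ve^{r-1}$ in $I_{r-1}$, and the counts
$N_{I_1},\ldots,N_{I_{r-1}}$, are determined by the steps and coins inside
$I_{r-1}$. Each of the $m$ pairs of $I_r$ has exactly one member in $J$. Hence
$N_{I_r}$ is $\mathrm{Binomial}(m,1/2)$ and is independent of the earlier
counts. So the $V_{I_r}$ are independent. Moreover,
\[
V_{I_r}\le\frac{(N_{I_r}-m/2)^2}{m}=\frac{(2N_{I_r}-m)^2}{4m},
\]
so $\ee e^{V_{I_r}}\le\sqrt2$ by \eqref{square}. Jensen's inequality finishes
the proof as before.
\end{proof}

\section{Completing the proof of Theorem \ref{main}}\label{sec:main}

Let $f$ be a sequence with $f_0=0$ and $f_k/k\to0$. For a block
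$I=\{a+1,\ldots,a+2m\}$, put $\Delta_If:=f_{a+m}-\frac12(f_a+f_{a+2m})$. Let
$I_r(k)$ be the block of level $r$ containing $k\ge1$, and let
$c_r(k):=2^{1-r}\operatorname{dist}(k,2^r\zz)$. Then
\begin{equation}\label{haar}
f_k=\sum_{r\ge1}c_r(k)\,\Delta_{I_r(k)}f .
\end{equation}
To see this, let $L_r$ be the linear interpolation of $f$ between the
multiples of $2^r$. The $r$th term of the series is $L_{r-1}(k)-L_r(k)$, while
$L_0(k)=f_k$ and $L_r(k)=k2^{-r}f_{2^r}\to0$. Since
$c_r(k)\le\min(1,2^{1-r}k)$, we have
\begin{equation}\label{weights}
\sum_{r\ge1}c_r(k)\le\log_2k+3 .
\end{equation}

By the law of large numbers, \eqref{haar} applies almost surely to $S$, and
$\Delta_IS=R_I$ by \eqref{mid}. It also applies to a standard Brownian motion
$\beta$ observed at integer times. The variables $\Delta_I\beta$ are Wiener
integrals of orthogonal Haar functions, so they are independent, with laws
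$N(0,\sigma_I^2)$, where $\sigma_I^2:=m/2$. By Lemma~\ref{fresh}, the family
$(\sigma_I\xi_I)$ has the same joint law. Thus the sequence
\[
B_0:=0,\qquad B_k:=\sum_{r\ge1}c_r(k)\,\sigma_{I_r(k)}\xi_{I_r(k)}
\]
is distributed as $(\beta_k)_{k\ge0}$. Insert independent Brownian bridges
between consecutive integers to obtain a standard Brownian motion $B$.

For each block $I$,
\[
|R_I-\sigma_I\xi_I|
\le|R_I-\sqrt{N_I}\,\xi_I|+|\xi_I|\,|\sqrt{N_I}-\sigma_I|
\le4X_I+2Y_I+V_I .
\]
Subtracting the series for $S_k$ and $B_k$, we obtain
\[
\frac{|S_k-B_k|}7\le\sum_{r\ge1}c_r(k)
\Bigl(\frac47X_{I_r(k)}+\frac27Y_{I_r(k)}+\frac17V_{I_r(k)}\Bigr).
\]
The convexity of the exponential, Lemma~\ref{chain} and \eqref{weights} now
give
\[
\ee\exp(|S_k-B_k|/7)\le4^{\log_2k+3}=64k^2 .
\]
Summing over $1\le k\le n$ shows that
$\ee\exp(\max_{k\le n}|S_k-B_k|/7)\le64n^3$, and the theorem follows from
Markov's inequality. \qed

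\section{Bridges and general Stein coefficients}\label{sec:more}

\begin{proof}[Proof of Theorem \ref{bridge}]
We first run the construction for $n$ independent fair signs, with blocks
adapted to $n$. Let $d:=\lceil\log_2n\rceil$, and declare $\{1,\ldots,n\}$ to
be the block of level $d$. A block $I$ of level $r$ with $|I|\ge2$ is divided
into two blocks of level $r-1$: the set $I^-$ of its first
$m:=\lfloor|I|/2\rfloor$ elements, and the rest. A singleton passes to the
next level unchanged and plays no further part. All blocks of level $0$ are
singletons. Define the swaps and the variables $R_I,N_I,\xi_I,X_I,Y_I,V_I$ by
the formulas of Section~\ref{sec:swaps}; when $|I|$ is odd, its last position
is unpaired. Lemmas~\ref{fresh} and~\ref{chain} hold with the same proofs,
singletons being omitted. Also, the family $(\xi_I)$ is independent of
$\mf_d$, and $S_n$ is $\mf_d$-measurable.

For $I=\{a+1,\ldots,a+|I|\}$, now put
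\[
\Delta_If:=f_{a+m}-f_a-\frac m{|I|}(f_{a+|I|}-f_a),\qquad
\sigma_I^2:=\frac{m(|I|-m)}{|I|}.
\]
Telescoping the linear interpolations as in \eqref{haar} gives, when $f_0=0$,
\[
f_k-\frac knf_n=\sum_{I\ni k}c_I(k)\,\Delta_If,
\]
with at most $d$ terms and with deterministic $c_I(k)\in[0,1]$. The functions
$1_{I^-}-(m/|I|)1_I$ are orthogonal, so for Brownian motion the
$\Delta_I\beta$ are again independent $N(0,\sigma_I^2)$. Hence there is a
standard Brownian bridge $\widetilde B$, independent of $S_n$, with
\[
\sqrt n\,\widetilde B_{k/n}=\sum_{I\ni k}c_I(k)\,\sigma_I\xi_I,
\qquad 1\le k\le n.
\]

If $|I|$ is even, then $\Delta_IS=R_I$ and $\sigma_I^2=m/2$. If $|I|$ is odd
and $I$ has level $r$, then
\[
\Delta_IS-R_I=\frac1{2|I|}\sum_{i\in I}\ve_i-\frac12\ve^{r-1}_{\max I},
\qquad 0\le\sigma_I^2-\frac m2\le\frac14 .
\]
In both cases $|\Delta_IS-R_I|\le1$ and $|\sigma_I-\sqrt{m/2}|\le1/2$, so that
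$(\sqrt{N_I}-\sigma_I)^2\le4V_I+1/2$. Let $0<\lambda\le1/12$ and
$t:=36\lambda^2\le1$. Using $\lambda xy\le x^2/12+3\lambda^2y^2$, we get
\begin{equation}\label{local}
\begin{split}
\lambda|\Delta_IS-\sigma_I\xi_I|
&\le\lambda+4\lambda X_I+\tfrac1{12}\xi_I^2+3\lambda^2(4V_I+\tfrac12)\\
&\le1+\tfrac13(X_I+Y_I+tV_I).
\end{split}
\end{equation}

Let $\ee_s$ denote expectation given $S_n=s$, for a possible value $s$, and
let $j:=(n+s)/2$. Since $j$ is a mode of the $\mathrm{Binomial}(n,j/n)$ law,
that law gives it mass at least $1/(n+1)$. Therefore
\[
\frac1{\pp(S_n=s)}
\le(n+1)\Bigl(1+\frac sn\Bigr)^j\Bigl(1-\frac sn\Bigr)^{n-j}
\le(n+1)e^{s^2/n}.
\]
By Jensen's inequality and Lemma~\ref{chain},
\[
\ee_s\exp\Bigl(t\sum_{I\ni k}V_I\Bigr)
\le\Bigl(\frac{4^d}{\pp(S_n=s)}\Bigr)^t\le4^d(n+1)e^{ts^2/n}.
\]
The conditional part of Lemma~\ref{chain} bounds
$\ee_s\exp(\sum_{I\ni k}X_I)$ and $\ee_s\exp(\sum_{I\ni k}Y_I)$ by $4^d$.
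Combine these bounds with \eqref{local} by convexity, and sum over $k$:
\[
\ee_s\exp\Bigl(\lambda\max_{k\le n}
\Bigl|S_k-\frac{ks}n-\sqrt n\,\widetilde B_{k/n}\Bigr|\Bigr)
\le n(n+1)(4e)^de^{ts^2/n}\le n^{11}e^{ts^2/n}.
\]
The last step uses $n+1\le n^2$ and $(4e)^d\le(2n)^4\le n^8$. Given $S_n=s$,
the process $\widetilde B$ is still a standard Brownian bridge, and the steps
are uniformly distributed over the sign sequences with sum $s$. Every
exchangeable law on $\{-1,1\}^n$ is a mixture of these uniform laws, and the
corresponding mixture of couplings proves the theorem.
\end{proof}

Finally, Theorem~\ref{quantile} gives Theorem 1.2 of \cite{chatterjee}, by the
smoothing argument used there.

\begin{cor}
Let $W$ have mean zero and finite variance, and let $T$ be a bounded random
variable such that $\ee(W\varphi(W))=\ee(T\varphi'(W))$ for every continuously
differentiable Lipschitz function $\varphi$. For each $\sigma>0$, there is a
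coupling of $W$ with $Z\sim N(0,\sigma^2)$ such that, for all $\theta\in\rr$,
\[
\ee\exp(\theta|W-Z|)\le
2\,\ee\exp\bigl(2\theta^2(T-\sigma^2)^2/\sigma^2\bigr).
\]
\end{cor}

\begin{proof}
Only $\theta\ge0$ needs proof. Let $W_h:=W+hG$, where $h>0$ and $G\sim N(0,1)$
is independent of $(W,T)$. Then $W_h$ has a positive density on $\rr$; let
$\tau_h$ be its Stein kernel. For continuous $f$ with compact support, put
$\varphi(x):=\int_{-\infty}^xf$. Fubini's theorem, the hypothesis and Gaussian
integration by parts give
\[
\ee(\tau_h(W_h)f(W_h))=\ee(W_h\varphi(W_h))=\ee((T+h^2)f(W_h)).
\]
Thus $\tau_h(W_h)=\ee(T+h^2\mid W_h)$. By Theorem~\ref{quantile}, the
inequality $(\sqrt x-\sigma)^2\le(x-\sigma^2)^2/\sigma^2$ and Jensen's
inequality, there is $Z_h\sim N(0,\sigma^2)$ with
\[
\ee\exp(\theta|W_h-Z_h|)\le
2\,\ee\exp\bigl(2\theta^2(T+h^2-\sigma^2)^2/\sigma^2\bigr)
\]
for all $\theta\ge0$. The pairs $(W_h,Z_h)$ are tight as $h\to0$. Take a
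subsequential weak limit, using Fatou's lemma on the left and bounded
convergence on the right.
\end{proof}

\end{document}
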